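# Cramer's rule for arbitrary supertropical systems, and its limit over hyperfields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Izhakian and Rowen proved that Cramer's rule gives the greatest solution of a nonsingular square supertropical system. We extend this to every solvable system, of any shape and rank: one nonsingular subsystem gives the exact maximum of every bounded coordinate. We then allow coefficients in a tropical extension of an arbitrary hyperfield, and characterize the square matrices for which Cramer's bound can always be met. Nonsingularity suffices when the critical blocks have order at most two, and it can fail in order three. The counterexample answers a question of Baker and Zhang negatively. More precisely, the number of unknowns that guarantees a nonzero solution of $m$ homogeneous equations over every hyperfield lies between $2m-1$ and a Fibonacci number. For three equations it is exactly five.

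## 1. Introduction

### 1.1 Notation

Let $R$ be a supertropical semifield [IR] whose ordered group $\Gamma$ of nonzero ghosts is nontrivial. We write $\Gamma$ multiplicatively and call $|a|=a^\nu$ the *modulus* of $a$. Zero counts as both tangible and ghost. A sum equals its term of largest modulus if that term is unique, and otherwise equals the ghost of that modulus. The relation $b\models a$ means that $b=a$, or that $b$ is ghost and $|b|\ge |a|$. A *solution* of $Ax\models v$ is always a tangible vector. Moduli of vectors are compared coordinatewise.

For a square matrix put $\operatorname{per}|A|=\max_\sigma\prod_i|a_{i\sigma(i)}|$, and call the maximizing permutations *optimal*. A matrix over $R$ is *nonsingular* if it has a unique optimal permutation and the entries on it are tangible and nonzero. The empty matrix is nonsingular. If $\operatorname{per}|A|\neq0$, the *Cramer vector* $c(A,v)$ is defined by
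$$c(A,v)_j=\operatorname{per}|A^{(j)}|\,/\operatorname{per}|A|,$$
where $A^{(j)}$ is $A$ with column $j$ replaced by $v$. For nonsingular $A$ this is the modulus of the vector $A^\nabla v$ of [IR].

A *hyperfield* [K] is a commutative field-like structure whose addition $\boxplus$ takes nonempty sets as values. A finite family is *null* if its sum contains $0$. We write $Ax\ni v$ if $v_i\in\boxplus_j\,a_{ij}x_j$ for all $i$. A square matrix over a hyperfield is *nonsingular* if the signed terms of its determinant do not form a null family. It is *onto* if $Ax\ni v$ is solvable for every $v$.

### 1.2 Previous results

The main theorem of Izhakian and Rowen [IR, §3] says that if $A$ is square and nonsingular and $v$ is tangible, then $Ax\models v$ has a solution of modulus $c(A,v)$, and every solution satisfies $|x|\le c(A,v)$. Related rules appear in [RGST, AGG09].

Akian, Gaubert and Guterman [AGG14, §§4–5] proved uniqueness and existence theorems for square systems over a class of semirings that includes the supertropical, signed and phase extensions. Their existence theorem allows singular matrices. Akian, Gaubert and Rowen [AGR] gave versions for semiring pairs under additional hypotheses.

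For rectangular tropical systems there are solvability criteria: the rank theorem [IR09, AGG12] and the duality of Grigoriev and Podolskii [GP]. Cramer's rule has also been used to describe generators of kernels [NWW] and to construct some solution recursively [D].

Over general hyperfields, the basic existence statement behind Cramer's rule was open. Baker and Zhang [BSZ, Question 5.13] asked whether a homogeneous system with more unknowns than equations always has a nonzero solution, and [AGR] repeats the question. The answer is positive for quotients of fields [BSZ], for Massouros hyperfields [HJ], and, building on work of Hobby, for almost all finite hyperfields [LL].

### 1.3 New results

Call a pair $(I,J)$ of a row set and a column set a *Cramer pair* of $A$ if $A_{IJ}$ is square and nonsingular, and $a_{ij}=0$ whenever $i\in I$ and $j\notin J$.

**Theorem A.** *Let $A$ be any $m\times n$ matrix over $R$, and let $v\in R^m$ be arbitrary.*

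1. *Some Cramer pair of $A$ has a column set $J^*$ containing the column set of every Cramer pair.*
2. *Suppose that $Ax\models v$ is solvable. Among the vectors $c(A_{IJ^*},v_I)$, where $(I,J^*)$ is a Cramer pair, there is a least one, $c^*$. Every solution satisfies $|x_{J^*}|\le c^*$. There are solutions with $|x_{J^*}|=c^*$ and with all other coordinates arbitrarily large.*
3. *There is a tangible $x$ with $Ax+v$ ghost if and only if no Cramer pair of $[A\mid v]$ uses the last column.*

*In particular, a solvable system has a solution of greatest modulus if and only if $A$ has a nonsingular $n\times n$ submatrix. That modulus is then the Cramer vector of a single nonsingular subsystem.*

The new assertion is (2). It removes the hypotheses of [IR] that $A$ be square and nonsingular and that $v$ be tangible. When $v$ is tangible and $\nu$ is injective on tangibles, (3) is a solvability criterion for $Ax\models v$. It is a supertropical form of the duality in [GP].

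Next we enlarge the coefficients. A hyperfield $H$ is a *tropical extension* of a hyperfield $F$ if the following hold:

- $F^\times$ is the kernel of a homomorphism $|\cdot|$ from $H^\times$ onto a totally ordered abelian group $\Gamma$. We put $|0|=0$.
- A family in $H$, not all zero, is null exactly when its terms of largest modulus, divided by one of them, form a null family in $F$.

Such extensions exist for all $F$ and $\Gamma$ [BS]. The Krasner hyperfield $F=\{0,1\}$ gives ordinary tropical equations.

An entry of a square matrix is *critical* if it lies on an optimal permutation. Replacing the other entries by zero gives a matrix $\bar A$. The connected components of its bipartite graph are the *critical blocks*. After scaling rows and columns, each block becomes a matrix over $F$, unique up to scalings over $F$ (see §5).

**Theorem B.** *Let $H$ be a tropical extension of any hyperfield $F$. Let $A$ be a square matrix over $H$ with $\operatorname{per}|A|\ne0$.*

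1. *The system $Ax\ni v$ has a solution with $|x|\le c(A,v)$ for every $v$ if and only if every critical block of $A$ is onto over $F$.*
2. *This holds whenever $A$ is nonsingular and its critical blocks have order at most two.*
3. *If all critical blocks have order one and $F$ is not a field, then $c(A,v)$ is the greatest modulus of a solution.*

For tangible matrices over the standard supertropical semifield, the theorem of [IR] is part (3) with $F=\{0,1\}$. The next theorem shows that "two" in part (2) is optimal.

Let $f(m)$ be the least $N$ such that, over every hyperfield, any $m$ homogeneous linear equations in $N$ unknowns have a nonzero solution. Baker and Zhang's question is whether $f(m)=m+1$. Let $\mathrm{Fib}_k$ be the Fibonacci numbers, with $\mathrm{Fib}_1=\mathrm{Fib}_2=1$.

**Theorem C.** *For all $m\ge1$,*
$$2m-1\le f(m)\le \mathrm{Fib}_{m+2}.$$
*One countable hyperfield gives the lower bound for all $m$. Over it there is a nonsingular $3\times3$ matrix that is not onto.*

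Thus $f(m)=m+1$ holds for $m=1,2$ and fails for every $m\ge3$, and $f(3)=5$.

## 2. Cramer vectors as path weights

The following interpretation is standard in max-plus algebra; compare [AGG14]. It involves only moduli, so it applies in both settings.

Suppose that $\operatorname{per}|A|\ne0$, and order the rows so that the identity is optimal. Form a digraph on $\{0,1,\dots,n\}$ with arc weights
$$\omega_{ij}=|a_{ij}|/|a_{ii}|\quad(j\ne i),\qquad \omega_{i0}=|v_i|/|a_{ii}|,$$
for $1\le i,j\le n$. The weight of a walk is the product of its arc weights. Every cycle has weight at most $1$. The identity is the only optimal permutation exactly when every cycle has weight less than $1$. With the convention $\xi_0=1$, put
$$\Phi(\xi)_i=\max_{0\le j\le n,\ j\ne i}\omega_{ij}\xi_j .$$

**Lemma 1.** *Let $c=c(A,v)$.*

1. *$\Phi(c)=c$.*
2. *If $\Phi(\xi)\le\xi$, then $c\le\xi$.*
3. *If the identity is the only optimal permutation and $\xi\le\Phi(\xi)$, then $\xi\le c$.*

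*Proof.* A term of $\operatorname{per}|A^{(j)}|$, divided by $\operatorname{per}|A|$, is the weight of a simple path from $j$ to $0$ times the weights of some disjoint cycles. Every such path also occurs without cycles. Since cycles have weight at most $1$, $c_j$ is the largest weight of a walk from $j$ to $0$. Splitting off the first arc gives (1). Applying $\omega_{ik}\xi_k\le\xi_i$ along a path gives (2).

For (3), each vertex $i\neq0$ with $\xi_i>0$ has an arc $i\to k$ with $\xi_i\le\omega_{ik}\xi_k$. Follow such arcs from a vertex $j$ with $\xi_j>0$. A repeated vertex would give a cycle of weight at least $1$. So the walk reaches $0$, and $\xi_j\le c_j$. ∎

## 3. Proof of Theorem A

Call a tangible $x$ a *weak solution* of $(A,v)$ if $Ax+v$ is ghost. This depends only on $|x|$, and every solution is a weak solution. A *kernel vector* is a weak solution for $v=0$.

Let $A$ be nonsingular, with the identity optimal. By Lemma 1(1), every tangible vector of modulus $c(A,v)$ is a weak solution. Conversely, in a weak solution the tangible term $a_{ii}x_i$ cannot strictly dominate the other terms of its row. Hence $|x|\le\Phi(|x|)$, and Lemma 1(3) gives $|x|\le c(A,v)$. For an arbitrary matrix it follows that
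$$|x_J|\le c(A_{IJ},v_I)\tag{3.1}$$
for every weak solution $x$ and every Cramer pair $(I,J)$. In particular, kernel vectors vanish on $J$.

The main step is an exchange argument, in the spirit of strategy improvement for games.

**Lemma 2.** *Suppose that the $m\times n$ matrix $A$ has a nonsingular $n\times n$ submatrix. Choose one, $A_I$, for which $c=c(A_I,v_I)$ is minimal. Then either the tangible vectors of modulus $c$ are weak solutions of $(A,v)$, or $[A\mid v]$ has a nonsingular submatrix of order $n+1$.*

*Proof.* Number the rows so that $I=\{1,\dots,n\}$ and the identity is optimal in $A_I$. Let $x$ be tangible with $|x|=c$, and suppose that $(Ax+v)_r$ is not ghost. Then $r\notin I$, and row $r$ has a unique largest term, which is tangible and nonzero.

Suppose first that this term is $a_{rk}x_k$. Replace row $k$ of the subsystem by row $r$, and define the arc weights and the map $\Phi'$ from the new diagonal. Then
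$$\Phi'(c)\le c,\qquad \Phi'(c)_k<c_k.$$
Cycles avoiding $k$ are unchanged. If a cycle through $k$ has weight $W$, applying these inequalities around it gives $Wc_k<c_k$, so $W<1$. The new submatrix is therefore nonsingular. By Lemma 1 its Cramer vector $c'$ satisfies $c'\le c$ and
$$c'_k=\Phi'(c')_k\le\Phi'(c)_k<c_k.$$
This contradicts minimality.

So the largest term is $v_r$. Take the rows $I\cup\{r\}$ of $[A\mid v]$, and give both row $r$ and the last column the index $0$. The diagonal is tangible and nonzero. The new arcs leaving $0$ satisfy $\omega_{0j}c_j<1=c_0$. As above, all cycles have weight less than $1$, so this submatrix is nonsingular. ∎

Lemma 2 also recovers the known rank theorem: *an $m\times n$ matrix with no nonzero kernel vector has a nonsingular $n\times n$ submatrix.* Indeed, suppose that its first $k<n$ columns contain a nonsingular submatrix of order $k$, as they do for $k=0$. Apply Lemma 2 to these columns, with column $k+1$ as $v$. A weak solution $x$ would give the kernel vector $(x,1,0,\dots,0)$. So the assertion passes from $k$ to $k+1$.

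**Reduction.** Choose a kernel vector $z$ of $A$, possibly zero, whose support $Z$ is maximal under inclusion. Let $J^*$ be the complement of $Z$. Let $I_0$ be the set of rows that vanish on $Z$, and put $A'=A_{I_0J^*}$.

For $i\notin I_0$, the element $(Az)_i$ is a nonzero ghost. Hence:

$(*)$ If $y$ is a weak solution of $(A',v_{I_0})$, then $(y,\lambda z_Z)$ is a weak solution of $(A,v)$ for all sufficiently large tangible $\lambda$.

**Part (1).** By $(*)$ with $v=0$ and the maximality of $Z$, the matrix $A'$ has no nonzero kernel vector. It therefore has a nonsingular submatrix of order $|J^*|$, which gives a Cramer pair $(I,J^*)$. Any Cramer pair $(I,J)$ has $z_J=0$ by (3.1), so $J\subseteq J^*$.

**Part (3).** A weak solution $x$ gives a kernel vector $(x,1)$ of $[A\mid v]$. So no Cramer pair of that matrix uses the last column. Conversely, if $(A,v)$ has no weak solution, then neither has $(A',v_{I_0})$, by $(*)$. Lemma 2, applied to the latter system, gives a Cramer pair of $[A\mid v]$ that uses the last column.

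**Part (2).** Let $y$ be a solution. By (3), the second alternative of Lemma 2 is impossible for $(A',v_{I_0})$. So one of the Cramer vectors in the statement, say $c^*$, is the modulus of a weak solution of $(A',v_{I_0})$. By $(*)$, there are weak solutions $x$ of $(A,v)$ with $|x_{J^*}|=c^*$ and $x_Z$ arbitrarily large. By (3.1), $c^*$ is the least of these Cramer vectors and bounds every solution on $J^*$.

It remains to turn $x$ into a solution. We may assume $|x|\ge|y|$. Replace $x_j$ by $y_j$ whenever their moduli agree. In each row,
$$|(Ax)_i|\ge|(Ay)_i|\ge|v_i|.$$
If $(Ax)_i$ is ghost, then $(Ax)_i\models v_i$. Otherwise $(Ax)_i$ has a unique largest term $a_{ij}x_j$. Since $(Ax)_i+v_i$ is ghost, both displayed inequalities are equalities. The terms of $(Ay)_i$ with index other than $j$ have modulus less than $|v_i|$, so $|y_j|=|x_j|$. Thus $x_j=y_j$, and $(Ax)_i=(Ay)_i\models v_i$. ∎

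## 4. The upper bound in Theorem C

Clearly $f(0)=1$ and $f(1)=2$. We show that $f(m)\le f(m-1)+f(m-2)$ for $m\geq2$. We create a variable that occurs in only two equations and then eliminate it. Elimination of such a variable is also used in [HJ].

Split the unknowns into a set $P$ of size $f(m-2)$ and a set $Q$ of size $f(m-1)$. Choose a nonzero vector $z$ on $P$ that solves rows $3,\dots,m$, and choose
$$u_i\in\boxplus_{j\in P}\,a_{ij}z_j\qquad(i=1,2).$$
If $u_1=u_2=0$, then $(z,0)$ is a solution. Otherwise assume $u_1\ne0$, and put $\rho=u_2/u_1$.

For $j\in Q$ choose $s_j\in a_{2j}\boxplus(-\rho a_{1j})$. There is a nonzero $x$ on $Q$ that solves rows $3,\dots,m$ together with $0\in\boxplus_{j\in Q}\, s_jx_j$. Then
$$0\in\Big(\boxplus_{j\in Q}\,a_{2j}x_j\Big)\boxplus(-\rho)\Big(\boxplus_{j\in Q}\,a_{1j}x_j\Big).$$
So there is $h\in\boxplus_{j\in Q}\, a_{1j}x_j$ with $\rho h\in\boxplus_{j\in Q}\, a_{2j}x_j$. Put $\lambda=-h/u_1$. Then $\lambda u_1=-h$ and $\lambda u_2=-\rho h$, so $(\lambda z,x)$ solves rows $1$ and $2$. Each other row is a union of two null families, hence null. ∎

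**Corollary 3.** *Over any hyperfield, a nonsingular matrix of order at most two is onto.*

*Proof.* Order one is clear. In order two, $f(2)\le3$ gives a nonzero solution $(x_1,x_2,x_3)$ of the homogeneous system $[A\mid -v]$. If $x_3=0$, then $a_{i1}x_1=-a_{i2}x_2$ for $i=1,2$. This forces $a_{11}a_{22}=a_{12}a_{21}$, contrary to nonsingularity. So we may divide by $x_3$. ∎

## 5. Proof of Theorem B

Order the rows so that the identity is optimal, and embed $\Gamma$ in a nontrivial divisible ordered abelian group. In that group there are elements $p_i,q_j$ with
$$|a_{ij}|\le p_iq_j,\quad\text{with equality exactly at the critical entries.}\tag{5.1}$$
Over the reals this is duality with strict complementary slackness for the assignment problem. For a fixed size and zero pattern it is a first-order statement. It therefore holds in general, because the theory of nontrivial divisible ordered abelian groups is complete.

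Fix a row $i_0$ of a critical block. By connectedness, $p_i/p_{i_0}$ and $p_{i_0}q_j$ lie in $\Gamma$ for all rows $i$ and columns $j$ of the block. Dividing these rows and columns by elements of $H$ with these moduli puts the block over $F$. Connectedness also shows that the result is unique up to scalings over $F$.

We shall use that an element of a hypersum has modulus at most that of the largest summand. This holds because a family with a single nonzero largest term is not null.

**Part (1), necessity.** The solvability condition is invariant under scaling rows and columns. So assume that a given block has entries in $F$, with $p_i=q_j=1$ on it. Let $v$ have arbitrary entries from $F$ in the rows of this block, and zeros elsewhere. Then $|v_i|\le p_i$ for all $i$, so (5.1) gives $c(A,v)_j\le 1/q_j$.

Take a solution with $|x|\le c(A,v)$. In a row of the block, every term $a_{ij}x_j$ has modulus at most $1$. Equality holds exactly when $a_{ij}$ is critical and $|x_j|=1$. Keeping the coordinates of modulus $1$ in the block, and replacing the others by zero, therefore solves the block over $F$.

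**Part (1), sufficiency.** Fix $v$, and put $c=c(A,v)$ and $r_i=|a_{ii}|c_i$. By Lemma 1,
$$|v_i|\le r_i,\qquad |a_{ij}|c_j\le r_i.\tag{5.2}$$
For a critical entry, the second inequality reads $q_jc_j\le q_ic_i$. Every critical arc lies on a cycle of critical arcs. Hence on each block all the quantities $q_jc_j$ and $r_i/p_i$ have one common value.

For a set $I$ of rows, let $J(I)$ be the set of columns that have a critical entry in $I$. It suffices to prove the following claim and apply it to all rows with $w=v$. As in Dijkstra's algorithm, we fix the largest coordinates first.

*Claim.* Let $w\in H^I$ satisfy $|w_i|\le r_i$, and put $\lambda=\max_{i\in I}|w_i|/p_i$. There is an $x$ supported on $J(I)$ such that $A_Ix\ni w$, $|x|\le c$, and $q_j|x_j|\le\lambda$ for all $j$.

We use induction on $|I|$. If $I$ is empty or $w=0$, take $x=0$. Otherwise let $\bar w_i=w_i$ in the rows attaining $\lambda$, and let $\bar w_i=0$ in all other rows of $A$.

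Since the blocks are onto, there is a $z$ with $\bar Az\ni\bar w$ whose nonzero coordinates satisfy $q_j|z_j|=\lambda$. We take $z=0$ on the blocks where $\bar w=0$. On every other block, the common value of $q_jc_j$ and $r_i/p_i$ is at least $\lambda$. Hence $|z|\le c$. Now set $z_j=0$ outside $J(I)$. This does not affect the rows $I$ of $\bar Az\ni\bar w$.

Let $S$ be the support of $z$, and let $I'$ consist of the rows in $I$ with no critical entry in $S$. These rows have $\bar w_i=0$, so $I'\neq I$. Also $J(I')\cap S=\varnothing$. For $i\in I'$ choose
$$w'_i\in w_i\boxplus\Big(\boxplus_{j\in S}\,(-a_{ij}z_j)\Big).$$
Then $|w_i'|<\lambda p_i$ by (5.1), and $|w_i'|\le r_i$ by (5.2). Induction gives $x'$ supported on $J(I')$ with $A_{I'}x'\ni w'$, $|x'|\le c$ and $q_j|x'_j|<\lambda$.

Let $x$ equal $z$ on $S$ and $x'$ elsewhere. The rows in $I'$ hold by the choice of $w'$. In a row $i\in I\setminus I'$, the largest modulus among $-w_i$ and the $a_{ij}x_j$ is $\lambda p_i$. The terms attaining it are exactly the nonzero terms among $-\bar w_i$ and the $\bar a_{ij}z_j$. These form a null family, so row $i$ holds too. This proves the claim.

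**Part (2).** Up to a common sign, the largest terms of $\det A$ are the products of one nonzero signed term from the determinant of each block. If a block were singular, these products would form a union of null families, and $A$ would be singular. So the blocks are nonsingular, and Corollary 3 applies.

**Part (3).** The optimal permutation is now unique. Every solution satisfies $|x|\le\Phi(|x|)$, so $|x|\le c$ by Lemma 1(3).

To attain $c$, consider the arcs $i\to j$ with $i\neq j$ and $|a_{ij}|c_j=r_i>0$. They form an acyclic graph, since a cycle of them would have weight $1$. Put $x_i=0$ when $c_i=0$; by (5.2), all terms of such a row will vanish. Choose each other $x_i$ after its successors in this graph, as follows.

The terms of modulus $r_i$ among $v_i$ and the $-a_{ij}x_j$, $j\ne i$, are already determined, and by Lemma 1(1) there is at least one. Since $F$ is not a field, $1\boxplus(-1)\ne\{0\}$ (see [LL, §2]). By induction, every nonempty sum of nonzero elements of $F$ then contains a nonzero element. So the sum of our terms contains an element $h$ of modulus $r_i$. Put $x_i=h/a_{ii}$. Then $|x_i|=c_i$, and the largest terms of row $i$ form a null family. ∎

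## 6. The lower bound in Theorem C

We combine Krasner's quotient construction [K] with a free completion, analogous to M. Hall's construction of free projective planes. Only a subgroup of the multiplicative group of a field is used, as for the partial fields of Semple and Whittle. The sums required by associativity are adjoined generically.

### 6.1 Construction

Let $a_{ij}$ $(i,j\ge1)$ be indeterminates. Put $K_0=\mathbb Q(a_{ij})$. Let $M_0\subset K_0^\times$ be the group generated by $-1$ and the $a_{ij}$, and let $U_0=\{1\}$. We construct increasing sequences of countable fields $K_t$ and groups $U_t\subseteq M_t\subseteq K_t^\times$.

At step $t\ge1$, select $\beta,\gamma,\delta\in M_{t-1}$ with
$$1+\beta+\gamma+\delta=0.$$
Take new indeterminates $B,C$, and define
$$K_t=K_{t-1}(B,C),\qquad D=-1-B-C,\qquad Y=1+B,$$
$$M_t=\langle M_{t-1},B,C,D,Y\rangle,\qquad U_t=\langle U_{t-1},\,B/\beta,\,C/\gamma,\,D/\delta\rangle .$$
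Let $M=\bigcup_t M_t$ and $U=\bigcup_t U_t$. Each $M_t$ is countable, so a diagonal enumeration ensures that every such triple in $M$ is eventually selected. This gives the following property.

**(S)** If $g_1+g_2+g_3+g_4=0$ with all $g_i\in M$, then there are $g_i'\in g_iU$ with $\sum g_i'=0$ and $g_1'+g_2'\in M$.

Indeed, take $g_1\cdot(1,B,C,D)$ at a step that selects $(g_2/g_1,g_3/g_1,g_4/g_1)$.

Let $\mathbb H=(M/U)\cup\{0\}$, and write $[g]$ for the class of $g\in M\cup\{0\}$. Use the induced multiplication, and put
$$[g]\boxplus[h]=\big\{[g'+h'] : g'\in gU,\ h'\in hU,\ g'+h'\in M\cup\{0\}\big\}.$$

**Lemma 4.** *$\mathbb H$ is a hyperfield. If $[g_1],\dots,[g_k]$ is a null family, then $\sum g_ju_j=0$ for some $u_j\in U$.*

*Proof.* Commutativity, distributivity and the neutrality of $0$ are immediate. We have $0\in[g]\boxplus[h]$ exactly when $[h]=[-g]$. Reversibility follows by rewriting $e=g'+h'$ as $h'=e-g'$. Sums of nonzero elements are nonempty, by (S) applied to $g+h-g-h=0$.

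For associativity, let $[e]\in([g]\boxplus[h])\boxplus[k]$. After changing representatives, $e=g+h+k$. If one of these four elements is zero, then $h+k\in M\cup\{0\}$. Otherwise (S) lets us change representatives so that $e=g+h+k$ still holds and $h+k\in M$. In both cases $[e]\in[g]\boxplus([h]\boxplus[k])$. Commutativity gives the opposite inclusion.

Finally, induction on $k$ shows that every element of $[g_1]\boxplus\dots\boxplus[g_k]$ has a representative of the form $\sum g_ju_j$. ∎

**Lemma 5.** *If $g_j\in K_t$, $u_j\in U$ and $\sum g_ju_j=0$, then $\sum g_ju_j'=0$ for some $u_j'\in U_t$.*

*Proof.* Suppose that all $u_j$ lie in $U_s$ with $s>t$. In the variables of step $s$, substitute $B=\beta$ and $C=\gamma$. This sends $D$ to $\delta$. Since $\beta\gamma\delta\ne0$, it defines a ring homomorphism
$$K_{s-1}[B^{\pm1},C^{\pm1},D^{-1}]\longrightarrow K_{s-1}.$$
The homomorphism fixes the $g_j$ and maps $U_s$ into $U_{s-1}$. Repeat until level $t$ is reached. ∎

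**Corollary 6.** *For any choice of $u_{ij}\in U$, the elements $a_{ij}u_{ij}$ are algebraically independent over $\mathbb Q$.*

*Proof.* A polynomial relation has the form $\sum_\alpha (r_\alpha a^\alpha)u^\alpha=0$, with $r_\alpha\in\mathbb Q$ and $u^\alpha\in U$. Lemma 5 with $t=0$ gives $\sum r_\alpha a^\alpha=0$, so all $r_\alpha$ vanish. ∎

By Lemma 4 and Corollary 6, every square submatrix of $([a_{ij}])$ is nonsingular over $\mathbb H$.

### 6.2 Every nonzero solution has large support

**Proposition 7.** *Let $m\ge2$. A nonzero solution in $\mathbb H^N$ of*
$$0\in\boxplus_{j=1}^N\,[a_{ij}]\,X_j\qquad(i=1,\dots,m)$$
*has at least $2m-1$ nonzero coordinates.*

*Proof.* Delete the zero coordinates, renumber the others as $1,\dots,n$, and scale so that $X_1=[1]$. Let $t$ be least such that every $X_j$ has a representative $x_j\in M_t$, and take $x_1=1$. For any such representatives, Lemmas 4 and 5 give $u_{ij}\in U_t$ with
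$$\sum_{j=1}^n a_{ij}u_{ij}x_j=0\qquad(i=1,\dots,m).\tag{6.1}$$

Suppose first that $t=0$. The terms of (6.1) are then signed Laurent monomials, and each monomial that occurs in a row occurs there at least twice. So the terms of one row span a $\mathbb Q$-space of dimension at most $n/2$. The terms of the first two rows, together with $x_2,\dots,x_n$, therefore generate a field of transcendence degree at most $2n-1$. This field contains the $2n$ indeterminates $a_{1j},a_{2j}$, a contradiction.

Thus $t\ge1$. Let $B,C,D,Y$ be the elements of step $t$. Modulo $U$, the elements $B,C,D$ equal $\beta,\gamma,\delta$. So we may choose the representatives with
$$x_j\in M_{t-1}Y^{e_j},\qquad x_1=1,\quad e_1=0.$$
By the minimality of $t$, some $e_j$ is nonzero. Each term of (6.1) factors as
$$a_{ij}u_{ij}x_j=w_{ij}\mu_{ij},$$
where $w_{ij}\in M_{t-1}$, and $\mu_{ij}\in\mathbb Q(B,C)$ is $Y^{e_j}$ times a Laurent monomial in $B,C,D$.

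Fix a row $i$. The irreducible polynomial $Y=1+B$ divides none of $B,C,D$. Hence $\mu_{ij}$ has order $e_j$ at $Y$. These orders are not all equal, so $\mu_{i1},\dots,\mu_{in}$ span a $\mathbb Q$-space of dimension at least two.

A basis of this space remains linearly independent over $K_{t-1}$: clear denominators and compare coefficients in the indeterminates $B,C$. Expanding $\sum_jw_{ij}\mu_{ij}=0$ in that basis therefore gives at least two independent $\mathbb Q$-linear relations among $w_{i1},\dots,w_{in}$.

It follows that the field generated over $\mathbb Q$ by all the $w_{ij}$, by $B,C$, and by $x_2,\dots,x_n$ has transcendence degree at most
$$m(n-2)+2+(n-1).$$
This field contains the $mn$ elements $a_{ij}u_{ij}=w_{ij}\mu_{ij}/x_j$, which are algebraically independent by Corollary 6. Hence $mn\le m(n-2)+n+1$, that is, $n\ge2m-1$. ∎

Proposition 7 gives $f(m)\ge2m-1$ for $m\ge2$, and the case $m=1$ is trivial. In particular, the $3\times4$ system with coefficients $[a_{ij}]$ has only the zero solution.

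Now let $A=([a_{ij}])_{i,j\le3}$ and $v=(-[a_{i4}])_{i\le3}$. The matrix $A$ is nonsingular. A solution of $Ax\ni v$ would give the nonzero solution $(x,1)$ of the $3\times4$ system, so $A$ is not onto. This completes the proof of Theorem C. ∎

The same system $Ax\ni v$ is unsolvable in every tropical extension of $\mathbb H$. Otherwise, keeping the coordinates of $(x,1)$ of largest modulus and rescaling would give a nonzero solution of the $3\times4$ system over $\mathbb H$. Here $A$ is a single critical block of order three, so Theorem B(2) is sharp.

We leave open the true growth of $f(m)$, and whether a finite hyperfield can give a counterexample.
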